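\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{\bf A Short Proof of the Third Gap Theorem
for Proper Holomorphic Maps between Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\BB^n$ denote the unit ball of $\CC^n$. A holomorphic map
$F:\BB^n\to\BB^N$ is proper when $|F(z)|\to1$ as $|z|\to1$. It is
rational when $F=p/q$ for a polynomial map $p$ and a polynomial $q$. In
this paper we give a short and self-contained proof of the third gap
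theorem of Huang-Ji-Yin \cite{HJY2}:

\begin{theorem}\label{main}
Suppose that $n>7$ and $3n+1\le N\le 4n-7$. For every proper rational map
$F:\BB^n\to\BB^N$ one can find $\tau\in\Aut(\BB^N)$ and a proper rational
map $G:\BB^n\to\BB^{3n}$ with $\tau\circ F=(G,0,\dots,0)$.
\end{theorem}

It is known \cite{HJY1,HJY2} that neither end of the interval can be
moved. Here is one way to see this.

\begin{example}
Let $A$ be $1+\frac12|z_1|^2+\frac14|z_1|^4$ or
$1+|z_1|^2+|z_2|^2+|z_3|^2$. Then $1+(|z|^2-1)A=|F|^2$, where the
components of $F$ are nonzero multiples of $3n$, respectively $4n-6$,
distinct non-constant monomials. Both maps are proper, and neither has
its image in an affine hyperplane.
\end{example}

By \cite{Hu2,HJX2}, a proper holomorphic map $\BB^n\to\BB^N$ of class
$C^3$ on the closed ball is rational if $N\le n(n+1)/2$. Since
$4n-7\le n(n+1)/2$, one deduces, as in \cite{HJY2}:

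\begin{corollary}
Theorem \ref{main} remains true for proper holomorphic maps $F$ of class
$C^3$ on the closed ball.
\end{corollary}

The first gap $[n+1,2n-2]$ was found by Faran \cite{Fa}, and Huang
\cite{Hu1} established it for $C^2$ maps. The second gap $[2n+1,3n-4]$ is
due to Huang-Ji-Xu \cite{HJX1}, following classification results of
Huang-Ji \cite{HJ} and Hamada \cite{Ha}. The proof of the third gap in
\cite{HJY2} rests on the partial linearity theorem of \cite{Hu2}, on the
normal form and the second gap of \cite{HJX1}, and on an expansion of the
mapping equation up to weighted degree eight.

Huang-Ji-Yin \cite{HJY1} conjectured that $[kn+1,(k+1)n-k(k+1)/2-1]$ is a
gap whenever $k(k+1)/2<n$. Gao-Ng \cite{GN1} obtained smaller gaps at all
levels, from a hyperplane restriction theorem and the fact that $F$
preserves orthogonality. For $k=3$ their interval is $[3n+3,4n-10]$.
Ebenfelt \cite{Eb2} reduced the conjecture to a conjecture on Hermitian
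sums of squares, by means of the CR Gauss equations and his partial
rigidity theorem \cite{Eb1}. A recent preprint of Wang-Yue-Zhou
\cite{WYZ} proves the sums of squares conjecture. This gives all the
gaps, and in particular a second proof of Theorem \ref{main}. Our
argument does not give all the gaps, but it needs none of these results.
It uses only linear algebra and one differentiation.

The idea is as follows. Assume that $F(\BB^n)$ lies in no hyperplane. Let
$\delta_j$ be the increase in the dimension of the span of the image when
we pass from a generic $(j-1)$-plane to a generic $j$-plane, so that
$N=\delta_1+\dots+\delta_n$. If $N\le4n-7$, the second order terms of $F$
at a boundary point force
\[
\delta_2\ge\delta_3\ge\dots\ge\delta_n .
\]
Orthogonality inside the complex tangent hyperplane at that point gives
an inequality in the opposite direction,
\[
\delta_1+\delta_2\le\delta_{n-2}+\delta_{n-1}.
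\]
The two cases $\delta_3\le3$ and $\delta_3\ge4$ then lead to $N\le3n$ and
$N\ge4n-6$, respectively.

Each of our three lemmas has a precedent, although all are proved here.
Lemma \ref{stable} is a case of Galligo's theorem on generic initial
ideals (\cite{Ga}, \cite[\S15.9]{Ei}). Such ideals were applied to maps
between spheres by Grundmeier-Lebl \cite{GL}; see also \cite{GLV}. Lemma
\ref{orth} is the dimension count for orthogonal subspaces used by Gao-Ng
\cite{GN1,GN2} and by Wang-Yue-Zhou \cite{WYZ}, who also work with the
increments along a generic flag. We apply it to a map $\Phi$ that plays
the part of Ebenfelt's total second fundamental polynomial \cite{Eb2}.
Lemma \ref{second} is a form of Huang's lower bound for $N$ in terms of
the geometric rank \cite{Hu1,Hu2}. Our contribution is to use the three
in a single basis, both generic and adapted to the sphere. This reduces
the theorem to the two displayed inequalities.

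\section{Notations and Preliminaries}

In \S2 and \S3 we assume that $n\ge5$, and that $F=p/q:\BB^n\to\BB^N$ is
a proper rational map whose image lies in no affine hyperplane. Give
$\CC^{n+1}$ and $\CC^{N+1}$ the Hermitian forms
$\la Z,W\ra=-Z_0\ov{W_0}+\sum_{j\ge1}Z_j\ov{W_j}$. Homogenize $(q,p)$ to
a homogeneous polynomial map $P:\CC^{n+1}\to\CC^{N+1}$ of some degree
$d\ge2$. The values of $P$ span $\CC^{N+1}$. Since $F$ is proper,
$|p|^2-|q|^2$ vanishes on the unit sphere, so it is divisible by
$|z|^2-1$. After polarizing and homogenizing, we obtain a polynomial $A$
such that
\begin{equation}\label{basic}
\la P(Z),P(W)\ra=\la Z,W\ra\,A(Z,\ov W).
\end{equation}

For a basis $e=(e_0,\dots,e_n)$ of $\CC^{n+1}$, write
\[
P(x_0e_0+\dots+x_ne_n)=\sum_u v_u(e)\,u,\qquad v_u(e)\in\CC^{N+1},
\]
where $u$ runs over the monomials of degree $d$ in $x_0,\dots,x_n$. Put
$s<u$ if $s$ has the smaller exponent in the last variable in which the
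exponents of $s$ and $u$ differ. In this order, the monomials in
$x_0,\dots,x_j$ precede all others.

Call $e$ {\it generic} if, for every $u$, the dimension of
$\Span\{v_s(e):s\le u\}$ is as large as it can be for any basis. The
$v_s$ are polynomials in $e$, so the generic bases form a nonempty
Zariski open subset $\Omega$ of the set $GL(n+1,\CC)$ of all bases. The
set of monomials
\[
B=\big\{u:\ v_u(e)\notin\Span\{v_s(e):s<u\}\big\}
\]
is the same for all $e\in\Omega$. For $e\in\Omega$ and $0\le j\le n$,
\begin{equation}\label{basis}
\{v_u(e):\ u\in B,\ u\text{ involves only }x_0,\dots,x_j\}
\end{equation}
is a basis of the linear span of $P(\CC e_0+\dots+\CC e_j)$.

\begin{lemma}\label{stable}
If a factor $x_j$ of a monomial of $B$ is replaced by $x_i$ with $i<j$,
the resulting monomial again belongs to $B$.
\end{lemma}

\begin{proof}
For a monomial $s$ divisible by $x_i$, put $s'=sx_j/x_i$. We must show
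that $u\notin B$ implies $u'\notin B$. If $u\notin B$, then on $\Omega$
\begin{equation}\label{relation}
v_u=\sum_{s\in B,\ s<u}c_s\,v_s .
\end{equation}
The functions $c_s$ are holomorphic by Cramer's rule, because the $v_s$
with $s\in B$ are linearly independent at each point of $\Omega$.

Replace $e_i$ by $e_i+te_j$, and let $D$ be the derivative at $t=0$. This
change of basis substitutes $x_j+tx_i$ for $x_j$, so $D$ acts on
$\sum v_s\,s$ as $x_i\,\partial/\partial x_j$. Hence $Dv_s$ is a positive
multiple of $v_{s'}$ if $x_i$ divides $s$, and is zero otherwise.
Applying $D$ to \eqref{relation}, we express $v_{u'}$ as a linear
combination of vectors $v_s$ and $v_{s'}$ with $s<u$. Since $s<u<u'$ and
$s'<u'$, it follows that $u'\notin B$.
\end{proof}

From now on we set $x_0=1$ when writing monomials. Lemma \ref{stable}
then says that {\it $B$ is closed under deleting a factor and under
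lowering the index of a factor}. In particular $1\in B$. For
$1\le j\le n$, let $\delta_j$ be the number of monomials of $B$ whose
last variable is $x_j$. Taking $j=n$ in \eqref{basis} gives
\begin{equation}\label{sum}
N=\delta_1+\dots+\delta_n .
\end{equation}

\section{Analysis on a tangent hyperplane}

Call a basis $e$ {\it adapted} if $e_1,\dots,e_{n-1}$ are orthonormal,
and $e_0,e_n$ are null vectors orthogonal to them with
$\la e_0,e_n\ra=1$. The adapted bases form an orbit of $U(n,1)$. The Lie
algebra of $U(n,1)$ spans $\mathfrak{gl}(n+1,\CC)$ over $\CC$, so a
polynomial that vanishes on this orbit vanishes identically. We may
therefore fix an adapted basis $e$ such that both $e$ and the reordered
basis
\[
\tilde e=(e_0,e_{n-1},e_{n-2},\dots,e_1,e_n)
\]
are generic.

The vector $\nu=P(e_0)$ is nonzero because $1\in B$, and it is null by
\eqref{basic}. As the form on $\CC^{N+1}$ has exactly one negative
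eigenvalue, it induces a {\it positive definite} inner product on
\[
E=\nu^\perp/\CC\nu,\qquad \dim E=N-1 .
\]
For $x\in\CC^{n-1}$ put $Z(x)=e_0+x_1e_1+\dots+x_{n-1}e_{n-1}$. Then
$\la Z(x),Z(y)\ra=x\cdot\ov y$, the standard inner product of
$\CC^{n-1}$. Taking $y=0$, we see from \eqref{basic} that
$P(Z(x))\in\nu^\perp$. Let $\Phi(x)$ be its class in $E$. Then
$\Phi:\CC^{n-1}\to E$ is a polynomial map with $\Phi(0)=0$, and
\begin{equation}\label{gauss}
\la\Phi(x),\Phi(y)\ra=(x\cdot\ov y)\,a(x,\ov y)
\end{equation}
for a polynomial $a$. For $j\le n-1$, we reduce the basis \eqref{basis}
modulo its member $\nu$. This shows that the coefficients of $\Phi$ at
the non-constant monomials of $B$ in $x_1,\dots,x_j$ form a basis of
$\Span\Phi(\CC^j\times\{0\})$. In particular,
\begin{equation}\label{dim}
\dim\Span\Phi(\CC^j\times\{0\})=\delta_1+\dots+\delta_j .
\end{equation}

\begin{lemma}\label{orth}
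$\delta_1+\delta_2\le\delta_{n-2}+\delta_{n-1}$.
\end{lemma}

\begin{proof}
Split $\CC^{n-1}$ into $L=\CC^{n-3}\times\{0\}$ and $M=\{0\}\times\CC^2$.
By \eqref{gauss}, the spans of $\Phi(L)$ and $\Phi(M)$ are orthogonal.
Since $E$ is positive definite, their sum is direct. The first has
dimension $\delta_1+\dots+\delta_{n-3}$ by \eqref{dim}. The second has
dimension $\delta_1+\delta_2$, by \eqref{dim} for the basis $\tilde e$.
Both lie in the span of $\Phi(\CC^{n-1})$, which has dimension
$\delta_1+\dots+\delta_{n-1}$.
\end{proof}

\begin{lemma}\label{second}
If $x_3^2\in B$, then $N\ge4n-6$.
\end{lemma}

\begin{proof}
Let $\Phi_1$ and $\Phi_2$ be the linear and quadratic parts of $\Phi$. By
Lemma \ref{stable}, $B$ contains all nine monomials of degree one or two
in $x_1,x_2,x_3$. The corresponding coefficients of $\Phi$ are thus
linearly independent. Hence $\Phi_1(x)$ and $\Phi_2(x)$ are linearly
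independent for every nonzero $x\in\CC^3\times\{0\}$.

The terms of bidegree $(1,1)$ and $(2,1)$ in \eqref{gauss} give
\[
\la\Phi_1(x),\Phi_1(y)\ra=c\,(x\cdot\ov y),\qquad
\la\Phi_2(x),\Phi_1(y)\ra=c\,\lambda(x)\,(x\cdot\ov y),
\]
where $c>0$ because $\Phi_1\not\equiv0$, and $\lambda$ is a linear form.
So $\Phi_1$ is injective, and the values of $\Psi=\Phi_2-\lambda\Phi_1$
are orthogonal to the image of $\Phi_1$. Using also the terms of bidegree
$(2,2)$, we get
\[
\la\Psi(x),\Psi(y)\ra
=\la\Phi_2(x),\Phi_2(y)\ra-c\,\lambda(x)\ov{\lambda(y)}\,(x\cdot\ov y)
=(x\cdot\ov y)\,S(x,y)
\]
for a sesquilinear form $S$. Setting $y=x$ shows that $S$ is Hermitian
and positive semidefinite. It is positive definite on $\CC^3\times\{0\}$,
where $\Psi$ vanishes only at $0$. Its eigenvalues
$\mu_1\ge\dots\ge\mu_{n-1}\ge0$ therefore satisfy $\mu_3>0$.

In orthonormal coordinates that diagonalize $S$, write
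$\Psi(\xi)=\sum_{i\le j}\psi_{ij}\xi_i\xi_j$. The last identity becomes
\[
\la\Psi(\xi),\Psi(\eta)\ra
=\sum_{i,j=1}^{n-1}\mu_i\,\xi_i\xi_j\,\ov{\eta_i\eta_j}.
\]
Thus the vectors $\psi_{ij}$ are mutually orthogonal, with
$|\psi_{ij}|^2\ge\mu_i$. The $(n-1)+(n-2)+(n-3)$ of them with $i\le3$ are
nonzero. They are also orthogonal to the image of $\Phi_1$, which has
dimension $n-1$. Hence $N-1=\dim E\ge(3n-6)+(n-1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\bf Step (I): Maps whose image lies in no hyperplane.}

\begin{theorem}\label{dichotomy}
Let $n\ge5$, and let $F:\BB^n\to\BB^N$ be a proper rational map whose
image lies in no affine hyperplane. Then $N\le3n$ or $N\ge4n-6$.
\end{theorem}

\begin{proof}
By Lemma \ref{second} we may assume that $x_3^2\notin B$. By Lemma
\ref{stable}, no monomial of $B$ then has degree two or more in
$x_3,\dots,x_n$. So for $j\ge3$, each monomial counted by $\delta_j$ is
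$ux_j$ with $u$ a monomial in $x_1,x_2$. By Lemma \ref{stable} again,
$ux_{j-1}$ is counted by $\delta_{j-1}$. Therefore
\begin{equation}\label{mono}
\delta_2\ge\delta_3\ge\dots\ge\delta_n .
\end{equation}

Suppose first that $\delta_3\le3$. Then $\delta_j\le3$ for all $j\ge3$.
Since $n-2\ge3$, Lemma \ref{orth} gives $\delta_1+\delta_2\le6$. By
\eqref{sum},
\[
N\le6+3(n-2)=3n .
\]

Suppose now that $\delta_3\ge4$. Then $ux_3\in B$ for some monomial $u$
in $x_1,x_2$ other than $1,x_1,x_2$. So $B$ contains a monomial of degree
at least three, and hence contains $x_1,x_1^2,x_1^3$. Thus
$\delta_1\ge3$, while $\delta_2\ge4$ by \eqref{mono}. Lemma \ref{orth}
gives
\[
\delta_{n-2}+\delta_{n-1}\ge\delta_1+\delta_2\ge7 .
\]
By \eqref{mono}, it follows that $\delta_j\ge\delta_{n-2}\ge4$ for
$3\le j\le n-3$. Consequently
\[
N\ge(\delta_1+\delta_2)+\sum_{j=3}^{n-3}\delta_j
+(\delta_{n-2}+\delta_{n-1})\ge7+4(n-5)+7=4n-6 .\qedhere
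\]
\end{proof}

\noindent{\bf Step (II): Completion of the proof.}
Let $F$ be as in Theorem \ref{main}. Compose $F$ with an automorphism of
$\BB^N$ that sends $F(0)$ to $0$, and then with a unitary map that takes
the linear span of the image to $\CC^m\times\{0\}$. This gives
$\tau\in\Aut(\BB^N)$ with $\tau\circ F=(G_0,0,\dots,0)$. The map
$G_0:\BB^n\to\BB^m$ is proper, and it is rational because $\tau$ is. Its
image contains $0$ and spans $\CC^m$, so it lies in no affine hyperplane.
Since $m\le N\le4n-7$, Theorem \ref{dichotomy} gives $m\le3n$. Appending
$3n-m$ zero components to $G_0$, we obtain the required map $G$.
\hfill$\Box$

\bigskip
\noindent{\bf Remark A}: The same argument gives the first two gaps for
rational maps. In the setting of \S2, the proof of Lemma \ref{second}
shows that $x_1^2\in B$ implies $N\ge2n-1$, and that $x_2^2\in B$ implies
$N\ge3n-3$. If $x_1^2\notin B$, then $B\subset\{1,x_1,\dots,x_n\}$ and
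$N\le n$. If $x_2^2\notin B$, then $\delta_1\ge\dots\ge\delta_n$, while
the proof of Lemma \ref{orth} with a line in place of $M$ gives
$\delta_1\le\delta_{n-1}$. In that case
$(n-1)\delta_1\le N\le n\delta_1$, so $N\le2n$ or $N\ge3n-3$.

\bigskip
\noindent{\bf Remark B}: Lemmas \ref{orth} and \ref{second} both use that
$E$ is positive definite, and this is where it matters that the target is
a ball. For generalized balls the conclusion of Theorem \ref{dichotomy}
fails: Gao-Ng \cite{GN1} give a map with target dimension $3n+2$ whose
image lies in no hyperplane.

\end{document}
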